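\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={426pt,674pt]}{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the sharp Poincaré inequality for $W_0^{2,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among planar open sets of given area, disks are the only minimisers of the first eigenvalue of the $p$-bilaplacian. We give a short proof of this theorem of Leylekian and of Bucur and Laugesen, in which a one-dimensional polarisation turns any test function, whatever its sign, into one explicit radial competitor.
\end{abstract}

\section{Introduction}

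Let $\Omega\subset\R^2$ be a nonempty bounded open set, let $1<p<\infty$, and let $W_0^{2,p}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{2,p}(\Omega)$. On this space the second-order Poincaré inequality $\int_\Omega|u|^p\leq C\int_\Omega|\Delta u|^p$ holds with best constant $C=1/\Gamma_p(\Omega)$, where
\begin{equation}\label{eq:eigenvalue}
\Gamma_p(\Omega):=\inf_{u\in W_0^{2,p}(\Omega)\setminus\{0\}}\frac{\int_\Omega|\Delta u|^p}{\int_\Omega|u|^p}
\end{equation}
is known as the first eigenvalue of the $p$-bilaplacian.

When $p=2$, this number gives the fundamental tone of a clamped plate, and Rayleigh conjectured that it is smallest for the disk. Building on work of Talenti~\cite{Tal81}, Nadirashvili~\cite{Nad95} proved the conjecture, and Ashbaugh and Benguria~\cite{AB95} treated dimensions two and three. Higher dimensions, still with $p=2$, are the subject of recent preprints such as~\cite{Sur26,DSZ26}. The planar result for all $p$ was obtained by Leylekian~\cite{Ley26} and by Bucur and Laugesen~\cite{BL26a,BL26b}. Our aim is to give it a simpler proof.

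\begin{theorem}\label{thm:FK}
Let $1<p<\infty$, let $\Omega\subset\R^2$ be a nonempty bounded open set, and let $B$ be a disk with $|B|=|\Omega|$. Then
$$
\Gamma_p(\Omega)\geq\Gamma_p(B),
$$
with equality if and only if $\Omega$ is a disk.
\end{theorem}

In~\cite{Ley26} the equality case is stated for sets on which~\eqref{eq:eigenvalue} is attained. As observed in~\cite{BL26b}, this is no restriction (see Lemma~\ref{lem:existence}). We also recover the second theorem of~\cite{Ley26}.

\begin{theorem}\label{thm:disk}
If $u$ attains $\Gamma_p(B)$, then $u$ or $-u$ is positive, radial and strictly decreasing along radii.
\end{theorem}

The difficulty comes from test functions that change sign. Symmetrising their positive and negative parts produces functions on two disks, and both existing proofs go on to optimise the way in which the area is shared between the disks. In~\cite{Ley26} this involves minimisers of a coupled two-ball problem, their nonlinear Euler--Lagrange equations, an iterated fourth-order maximum principle, and continuity with respect to the radii. The proof of Bucur and Laugesen, which is the simplest we know of, keeps the source $f=-\Delta u$ fixed. It shows that the resulting bound for $\int|u|^p$ is largest when one of the disks disappears, so that the rearrangement of either $f$ or $-f$ yields a competitor. This endpoint inequality is short for $p=2$, but takes considerably more work for general $p$ \cite[Sections~4 and~5]{BL26a}. Moreover, which of the two sources is better may depend on $p$.

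Our starting point is that~\eqref{eq:eigenvalue} only sees the modulus of $\Delta u$. There is thus no need to choose between $f$ and $-f$: we may use pieces of both. This leads to a symmetrisation in which the exponent plays no role. Below, $E^*$ is the disk concentric with $B$ such that $|E^*|=|E|$.

\begin{theorem}\label{thm:sym}
With $p,\Omega,B$ as in Theorem~\ref{thm:FK}, let $u\in W_0^{2,p}(\Omega)\setminus\{0\}$. There is a positive, radial, strictly decreasing function $U\in W_0^{2,p}(B)$ such that $|\Delta U|$ is equimeasurable with $|\Delta u|$ and
\begin{equation}\label{eq:concentration}
\int_E|u|\leq\int_{E^*}U\qquad\text{for every measurable }E\subset\Omega.
\end{equation}
\end{theorem}

The function $U$ is given by formulas~\eqref{eq:F}, \eqref{eq:G} and~\eqref{eq:U}. After Talenti's classical level-set estimate, which the earlier proofs also use, \eqref{eq:concentration} comes down to comparing the lengths of a few intervals (Proposition~\ref{prop:key}). This replaces the whole optimisation over two disks. The equality case is lighter as well, since it needs the equality case of the isoperimetric inequality but not that of the Pólya--Szegő inequality.

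\medskip
\noindent\textbf{Note.} Section~\ref{sec:reduction} is essentially due to Talenti~\cite{Tal76,Tal81}. Comparison with a radial function on the full disk, for a fixed source, is the strategy of~\cite{BL26a,BL26b}. For the $L^1$ norm, which is the case $E=\Omega$ of~\eqref{eq:concentration}, it goes back to~\cite[Corollary~7.4]{Ley24}. Polarisation is a standard tool, see~\cite{BS00}, and the passage from~\eqref{eq:concentration} to $L^p$ norms is the majorisation argument of Hardy, Littlewood and Pólya. Other ways of flipping the sign of a radial source appear in~\cite{Nad95,ST18}. What we believe to be new is the polarisation of the integrated source, together with Proposition~\ref{prop:key} and Theorem~\ref{thm:sym}. We bypass the paired comparison theorem of~\cite{BL26a} and do not reprove it.

\section{Proofs}

By scaling and translation, we assume that $|\Omega|=|B|=1$ and that $B$ is centred at the origin. We write $x_\pm=\max\{\pm x,0\}$.

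Fix $u\in W_0^{2,p}(\Omega)\setminus\{0\}$, extended by zero, and set $f:=-\Delta u$. By the planar Sobolev embeddings, a sequence in $C_c^\infty(\Omega)$ that converges to $u$ in $W^{2,p}$ also converges uniformly and in $H^1$. Hence $u$ belongs to $H_0^1(\Omega)$, is continuous on $\R^2$, and vanishes at every point outside $\Omega$. The same approximation gives
\begin{equation}\label{eq:weak}
\int_\Omega f=0,\qquad\int_\Omega\nabla u\cdot\nabla\varphi=\int_\Omega f\varphi\quad\text{for all bounded }\varphi\in H_0^1(\Omega).
\end{equation}
The choice $\varphi=u$ shows that $f\neq0$.

\subsection{Reduction to a one-dimensional problem}\label{sec:reduction}

Let $f^\star$ be the nonincreasing function on $(0,1)$ that is equimeasurable with $f$ (signs included), and define the \emph{profile}
\begin{equation}\label{eq:F}
F(s):=\int_0^sf^\star,\qquad0\leq s\leq1.
\end{equation}
It is concave, not identically zero, and $F(0)=F(1)=0$. Therefore $F>0$ on $(0,1)$. The Hardy--Littlewood inequality reads $\int_Ef\leq F(|E|)$ for measurable $E\subset\Omega$. Since $f$ has mean zero, the profile associated with $-u$ is $\check F(s):=F(1-s)$.

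We use Talenti's estimate in the following form. Its usual proof is recalled in the Appendix.

\begin{lemma}\label{lem:Talenti}
Let $\mu(t):=|\{u>t\}|$, $a:=\mu(0)$ and $M:=\max_{\R^2}u$. For every continuous $k:(0,1]\to[0,\infty)$,
\begin{equation}\label{eq:Talenti}
4\pi\int_0^M\mu(t)\,k(\mu(t))\,dt\leq\int_0^ak(s)F(s)\,ds.
\end{equation}
If equality holds for $k=1$, then $\{u>t\}$ is a disk up to a null set, for almost every $t\in(0,M)$.
\end{lemma}

The weights suited to~\eqref{eq:concentration} are
$$
k_m(s):=\min\{1,m/s\},\qquad m\geq0.
$$

\begin{proposition}\label{prop:reduction}
Let $E\subset\Omega$ be measurable, $m:=|E\cap\{u>0\}|$ and $n:=|E|-m$. Then
$$
4\pi\int_E|u|\leq\int_0^1\max\{k_m(s),k_n(1-s)\}\,F(s)\,ds.
$$
\end{proposition}

\begin{proof}
For $0<t<M$ we have $|E\cap\{u>t\}|\leq\min\{\mu(t),m\}=\mu(t)k_m(\mu(t))$. Integrating in $t$ and using~\eqref{eq:Talenti}, we get
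$$
4\pi\int_Eu_+\leq\int_0^ak_m(s)F(s)\,ds.
$$
Since $|E\cap\{u<0\}|\leq n$ and $|\{u<0\}|\leq1-a$, the same argument for $-u$ gives
$$
4\pi\int_Eu_-\leq\int_0^{1-a}k_n(s)\check F(s)\,ds=\int_a^1k_n(1-s)F(s)\,ds.
$$
It remains to add the two inequalities.
\end{proof}

\subsection{Polarisation of the profile}

The weight in Proposition~\ref{prop:reduction} has a peak at each end of $(0,1)$, whereas a radial decreasing function corresponds to a single peak at $0$. To merge the peaks, we move the larger values of $F$ to the left by setting
\begin{equation}\label{eq:G}
G(s):=\begin{cases}
\max\{F(s),F(1-s)\}&\text{if }0\leq s\leq1/2,\\
\min\{F(s),F(1-s)\}&\text{if }1/2\leq s\leq1.
\end{cases}
\end{equation}
This function is absolutely continuous, positive on $(0,1)$, and zero at both ends. It does not change when $F$ is replaced by $\check F$.

\begin{lemma}\label{lem:polarisation}
The functions $|G'|$ and $|F'|$ are equimeasurable. Moreover, if $\{F>y\}$ is a nonempty interval $(\alpha,1-\beta)$, then $\{G>y\}$ is the open interval of the same length with left endpoint $\min\{\alpha,\beta\}$.
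\end{lemma}

\begin{proof}
By the rule for differentiating a maximum and a minimum, for almost every $s<1/2$ the pair $(|G'(s)|,|G'(1-s)|)$ is a permutation of $(|F'(s)|,|F'(1-s)|)$. This proves the first claim.

For the second, we may assume $\alpha\leq\beta$, after exchanging $F$ and $\check F$ if necessary. The centre of $I:=\{F>y\}$ then lies in $[0,1/2]$, and $\check I:=\{\check F>y\}$ is the mirror image of $I$ about $1/2$. Thus $I\cup\check I$ coincides with $I$ on $[0,1/2]$, and $I\cap\check I$ coincides with $I$ on $[1/2,1]$. By~\eqref{eq:G}, this means that $\{G>y\}=I$.
\end{proof}

The next inequality is the key step.

\begin{proposition}\label{prop:key}
For all $m,n\geq0$,
$$
\int_0^1\max\{k_m(s),k_n(1-s)\}\,F(s)\,ds\leq\int_0^1k_{m+n}(s)\,G(s)\,ds.
$$
\end{proposition}

\begin{proof}
Call $K$ the weight on the left. The layer-cake formula gives
$$
\int_0^1KF=\int_0^{\max F}\!\!\int_0^1|\{F>y\}\cap\{K>z\}|\,dz\,dy,
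$$
and similarly for $\int_0^1k_{m+n}G$. It is therefore enough to show that, for $0<y<\max F$ and $0<z<1$,
\begin{equation}\label{eq:lengths}
|\{F>y\}\cap\{K>z\}|\leq|\{G>y\}\cap\{k_{m+n}>z\}|.
\end{equation}
As $F$ is concave, $\{F>y\}$ is an interval $(\alpha,1-\beta)$. Let $\ell$ be its length and $\gamma:=\min\{\alpha,\beta\}$. We have $K(s)>z$ exactly when $s<m/z$ or $1-s<n/z$. Hence the left side of~\eqref{eq:lengths} is at most $\ell$, and also at most
$$
\Big(\frac mz-\alpha\Big)_++\Big(\frac nz-\beta\Big)_+\leq\Big(\frac{m+n}z-\gamma\Big)_+.
$$
By Lemma~\ref{lem:polarisation}, the right side of~\eqref{eq:lengths} is the length of $(\gamma,\gamma+\ell)\cap(0,\frac{m+n}z)$. This length equals $\min\{\ell,(\frac{m+n}z-\gamma)_+\}$, and~\eqref{eq:lengths} follows.
\end{proof}

\begin{remark}
The dimension enters through the fact that the length $m/z$ is additive in $m$. In $\R^d$ with $d\geq3$, the weight becomes $s^{2/d-1}k_m(s)$. Its high superlevel sets do not depend on $m>0$, and the argument breaks down.
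\end{remark}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The map $x\mapsto\pi|x|^2$ sends the Lebesgue measure of $B$ to that of $(0,1)$. By Lemma~\ref{lem:polarisation}, the modulus of $g(x):=G'(\pi|x|^2)$ is thus equimeasurable with $|f|$. In particular $g\in L^p(B)$, so $-\Delta U=g$ has a unique solution $U\in W^{2,p}(B)\cap W_0^{1,p}(B)$ \cite[Theorem~9.15]{GT01}. By uniqueness $U$ is radial, and the divergence theorem gives $-2\pi r\,\partial_rU=G(\pi r^2)$. Since $G(1)=0$, both $U$ and $\nabla U$ vanish on $\partial B$, that is, $U\in W_0^{2,p}(B)$. Integrating, we find
\begin{equation}\label{eq:U}
U(x)=\frac1{4\pi}\int_{\pi|x|^2}^1\frac{G(s)}s\,ds,
\end{equation}
which is positive in $B$ and strictly decreasing in $|x|$. Finally, Propositions~\ref{prop:reduction} and~\ref{prop:key} and Fubini's theorem yield
\[
4\pi\int_E|u|\leq\int_0^1k_{|E|}(s)G(s)\,ds=\int_0^{|E|}\!\!\int_\sigma^1\frac{G(s)}s\,ds\,d\sigma=4\pi\int_{E^*}U.\qedhere
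\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
For $t>0$, inequality~\eqref{eq:concentration} with $E=\{|u|>t\}$ gives
\begin{equation}\label{eq:truncation}
\int_\Omega(|u|-t)_+\leq\int_{E^*}(U-t)\leq\int_B(U-t)_+.
\end{equation}
Since $x^p=p(p-1)\int_0^\infty(x-t)_+t^{p-2}\,dt$ for $x\geq0$, we deduce that $\int_\Omega|u|^p\leq\int_BU^p$. Therefore
\begin{equation}\label{eq:chain}
\frac{\int_\Omega|\Delta u|^p}{\int_\Omega|u|^p}\geq\frac{\int_B|\Delta U|^p}{\int_BU^p}\geq\Gamma_p(B).
\end{equation}
As $u$ is arbitrary, $\Gamma_p(\Omega)\geq\Gamma_p(B)$.

Equality clearly holds for disks. Conversely, assume that $\Gamma_p(\Omega)=\Gamma_p(B)$, and let $u$ be any minimiser of~\eqref{eq:eigenvalue}; one exists by Lemma~\ref{lem:existence}. Then~\eqref{eq:chain} forces $\int_\Omega|u|^p=\int_BU^p$. The outer terms of~\eqref{eq:truncation} are continuous in $t$, so they agree for all $t>0$. Taking right derivatives in $t$, we see that $|u|$ and $U$ are equimeasurable.

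We first show that $u$ has one sign. Replacing $u$ by $-u$ does not affect $U$, so we may assume $M=\max|u|=U(0)$. Lemma~\ref{lem:Talenti} with $k(s)=1/s$ then gives
$$
\int_0^1\frac{G(s)}s\,ds=4\pi M\leq\int_0^a\frac{F(s)}s\,ds.
$$
On the other hand, $G-F$ is nonnegative on $(0,1/2)$ and odd about $1/2$, whence
$$
\int_0^1\frac{G(s)-F(s)}s\,ds=\int_0^{1/2}\big(G(s)-F(s)\big)\Big(\frac1s-\frac1{1-s}\Big)ds\geq0.
$$
Since $F>0$ on $(0,1)$, these two relations imply $a=1$ and $G=F$. To sum up,
\begin{equation}\label{eq:rigidity}
u>0\text{ a.e. in }\Omega,\qquad u\text{ is equimeasurable with }U,\qquad G=F.
\end{equation}

It follows that $4\pi\int_0^M\mu=4\pi\int_BU=\int_0^1F$, which is equality in~\eqref{eq:Talenti} for $k=1$. For almost every $t\in(0,M)$, the set $\{u>t\}$ thus agrees up to a null set with an open disk $D_t$. By continuity $u\geq t$ everywhere on $D_t$, so $D_t\subset\Omega$. As $t\to0$, the areas $|D_t|$ tend to $a=1$, and the centres converge along a subsequence. Hence $\Omega$ contains an open disk $D$ of area $1$. The open set $\Omega\setminus\overline D$ has measure zero, so it is empty. Since $\Omega$ is open, $\Omega=D$.
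\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Take $\Omega=B$. Up to a change of sign, a minimiser $u$ satisfies~\eqref{eq:rigidity}. Let $\bar u\in W_0^{2,p}(B)$ be its average over rotations. By the divergence theorem,
$$
-2\pi r\,\partial_r\bar u=\int_{\{|x|<r\}}f\leq F(\pi r^2)=G(\pi r^2)=-2\pi r\,\partial_rU.
$$
Integrating from the boundary gives $\bar u\leq U$. But $\int_B\bar u=\int_Bu=\int_BU$, so $\bar u=U$. Consequently
$$
\int_B(u-\bar u)^2=\int_Bu^2-\int_B\bar u^2=\int_Bu^2-\int_BU^2=0,
$$
and $u=U$.
\end{proof}

\appendix
\section*{Appendix}

For completeness we prove the two classical facts used above. The first argument is that of~\cite{Tal76}. It relies on the isoperimetric inequality \cite[Theorem~14.1]{Mag12}: a planar set of finite positive measure $A$ and perimeter $P$ satisfies $4\pi A\leq P^2$, with equality only if it is a disk up to a null set.

\begin{proof}[Proof of Lemma~\ref{lem:Talenti}]
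Let $P(t)$ be the perimeter of $\{u>t\}$ in $\R^2$. For $t,h>0$, put $\varphi_h:=\min\{1,(u-t)_+/h\}$. The coarea formula, the Cauchy--Schwarz inequality and~\eqref{eq:weak} give
$$
\Big(\frac1h\int_t^{t+h}P\Big)^2=\Big(\frac1h\int_{\{t<u<t+h\}}|\nabla u|\Big)^2\leq\frac{\mu(t)-\mu(t+h)}h\int_\Omega f\varphi_h.
$$
As $h\to0$, the last integral tends to $\int_{\{u>t\}}f\leq F(\mu(t))$. With the isoperimetric inequality, we obtain
$$
4\pi\mu(t)\leq P(t)^2\leq-\mu'(t)F(\mu(t))\qquad\text{for a.e. }t\in(0,M).
$$
Multiply by $k(\mu(t))$. The right side becomes, almost everywhere, the derivative of the nondecreasing function $t\mapsto\int_{\mu(t)}^akF$, so its integral over $(0,M)$ is at most $\int_0^akF$. This proves~\eqref{eq:Talenti}. Equality for $k=1$ forces $4\pi\mu(t)=P(t)^2$ for almost every $t\in(0,M)$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:existence}
The infimum~\eqref{eq:eigenvalue} is attained on every nonempty bounded open set.
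\end{lemma}

\begin{proof}
The Calderón--Zygmund estimate $\|D^2u\|_p\leq C\|\Delta u\|_p$ holds on $W_0^{2,p}(\Omega)$ with no assumption on $\partial\Omega$ \cite[Corollary~9.10]{GT01}. Together with the first-order Poincaré inequality, it shows that a minimising sequence normalised in $L^p$ is bounded in $W_0^{2,p}(\Omega)$. A subsequence converges weakly in that space and, by Rellich's theorem, strongly in $L^p$. Its limit is a minimiser, by weak lower semicontinuity of $\|\Delta u\|_p$.
\end{proof}

\begin{thebibliography}{DSZ26}

\bibitem[AB95]{AB95} M.~S. Ashbaugh and R.~D. Benguria. On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions. \emph{Duke Math. J.} 78 (1995), 1--17.

\bibitem[BS00]{BS00} F.~Brock and A.~Yu. Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem[BL26a]{BL26a} D.~Bucur and R.~S. Laugesen. Elliptic rearrangement for Poisson equations with mean-zero data. arXiv:2610.29783 (2026).

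\bibitem[BL26b]{BL26b} D.~Bucur and R.~S. Laugesen. Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions. arXiv:2610.29840 (2026).

\bibitem[DSZ26]{DSZ26} G.~Dai, Y.~Sun and Y.~Zhang. Rayleigh's conjecture for clamped plates in dimensions four and five. arXiv:2611.29957 (2026).

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[Ley24]{Ley24} R.~Leylekian. PhD thesis, Aix-Marseille Université, 2024. Cited here after~\cite{BL26a}.

\bibitem[Ley26]{Ley26} R.~Leylekian. Sharp Poincaré inequality for $W_0^{2,p}$. arXiv:2610.37433 (2026).

\bibitem[Mag12]{Mag12} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem[Nad95]{Nad95} N.~S. Nadirashvili. Rayleigh's conjecture on the principal frequency of the clamped plate. \emph{Arch. Rational Mech. Anal.} 129 (1995), 1--10.

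\bibitem[ST18]{ST18} A.~Saldaña and H.~Tavares. Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions. \emph{J. Differential Equations} 265 (2018), 6127--6165.

\bibitem[Sur26]{Sur26} D.~Suragan. Rayleigh's conjecture in dimensions four and five. arXiv:2611.11250 (2026).

\bibitem[Tal76]{Tal76} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\bibitem[Tal81]{Tal81} G.~Talenti. On the first eigenvalue of the clamped plate. \emph{Ann. Mat. Pura Appl. (4)} 129 (1981), 265--280.

\end{thebibliography}

\end{document}
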